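\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lower bounds for the Lyapunov spectra of principal strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for each ``plus'' Lyapunov exponent of the principal strata of quadratic differentials in terms of $L^4$-norms of holomorphic one-forms. The formula can be estimated without knowing the position of the Oseledets flag, and it bounds the entire spectrum from below: in genus $g$ with $n$ simple poles, the $j$ smallest positive exponents add up to more than $j^2/(6g-7+2n)$. In particular, the smallest positive exponent of the Hodge bundle along the Teichm\"uller geodesic flow of $\mathcal{M}_g$ exceeds $1/(6g-7)$. We also prove that the smallest positive exponent of the principal stratum of Abelian differentials decays at most polynomially in the genus.
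\end{abstract}

\maketitle

\section{Introduction}

The way in which long leaves of a typical measured foliation wind around a surface is governed by the Lyapunov exponents of the Kontsevich--Zorich cocycle for the Masur--Veech measures \cite{Zor99,For02}. The qualitative picture predicted by Kontsevich and Zorich \cite{KZ97} is now established. For strata of Abelian differentials, Forni \cite{For02} proved that no exponent vanishes, and Avila and Viana \cite{AV07} proved that the exponents are distinct. For strata of quadratic differentials there is a ``plus'' and a ``minus'' spectrum. Non-vanishing is due to Trevi\~no \cite{Tre13}. Simplicity is due to Guti\'errez-Romo \cite{Gut17} for a large class of strata, and to Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite{BDGGS} in general.

These theorems do not say how far the exponents are from zero. The sum of the positive exponents is known \cite{KZ97,EKZ14}. The inequalities conjectured by Yu \cite{Yu18} and proved by Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ18} bound sums of the largest exponents from below, and hence sums of the smallest ones from \emph{above}. For instance, they give $\lambda_g\leq 1/(2g-1)$ on $\H(2g-2)^{\mathrm{hyp}}$. The numerical values in low genus \cite{KZ97,Yu18} suggest that $\lambda_g$ decays roughly like $1/g$. However, to our knowledge no polynomial lower bound for $\lambda_g$ was available in any sequence of strata of growing genus. Forni's formulas for partial sums of exponents involve the Oseledets flag, and Forni, Matheus and Zorich \cite{FMZ14} point out that exploiting them seems to require a priori control of its position.

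We obtain a different formula, for which no such control is needed. Let
\[
\Q=\Q(1^{4g-4+n},-1^n)
\]
be the principal stratum of quadratic differentials of genus $g\geq1$ with $n\geq0$ simple poles, where $n\geq2$ if $g=1$. It is the open dense stratum of the cotangent bundle of $\mathcal{M}_{g,n}$. Let $\mu$ be the Masur--Veech probability measure on its unit-area locus, and let $\lambda_1^+>\dots>\lambda_g^+>0$ be its positive ``plus'' exponents, that is, those of the bundle with fibre $H_1(X,\R)$ over $(X,q)$.

For almost every $(X,q)$, let $E_k\subset H_1(X,\R)$ be the sum of the Oseledets subspaces of $\lambda_1^+,\dots,\lambda_k^+$, with $E_0=0$. The holomorphic one-forms on $X$ whose periods vanish on $E_{g-j}$ form a $j$-dimensional space $W_j$. Choose a basis $u_1,\dots,u_j$ of $W_j$ which is orthonormal for the product $\frac i2\int_X u\wedge\overline{u'}$, and define a function on $X$ by
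\[
\rho_j=|u_1^2/q|+\dots+|u_j^2/q|.
\]
This function does not depend on the basis, and $\int_X\rho_j\,|q|=j$.

\begin{thm}\label{thm:main}
For every $1\leq j\leq g$,
\[
\lambda^+_{g-j+1}+\dots+\lambda^+_g=\frac{1}{6g-7+2n}\int\left(\int_X\rho_j^2\,|q|\right)d\mu(X,q).
\]
\end{thm}

Whatever the flag may be, the inner integral is larger than $j^2$ by the Cauchy--Schwarz inequality. This gives a lower bound for every exponent.

\begin{cor}\label{cor:bound}
For every $1\leq j\leq g$,
\[
\lambda^+_{g-j+1}+\dots+\lambda^+_g>\frac{j^2}{6g-7+2n}
\qquad\text{and}\qquad
\lambda^+_{g-j+1}>\frac{j}{6g-7+2n}.
\]
In particular, $\lambda_g^+>1/(6g-7)$ on $\Q(1^{4g-4})$. For every $\varepsilon>0$, fewer than $(6g-7+2n)\varepsilon$ of the exponents lie in $(0,\varepsilon]$.
\end{cor}

For $n=0$, the sum of all the positive exponents is asymptotic to $5g/18$ \cite{EKZ14,Agg21}, while our bound for it is asymptotic to $g/6$. So the corollary has the correct order of magnitude when $j$ is proportional to $g$. We do not prove a matching upper bound for small $j$. By Theorem \ref{thm:main}, the estimate $\lambda_g^+=O(1/g)$ is equivalent to a uniform bound on the mean of $\int_X\rho_1^2\,|q|$.

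The formula does not carry over to the ``minus'' spectrum or to other strata (see Remark \ref{rem:scope}). For the principal strata of Abelian differentials, a second argument still gives a polynomial version of Forni's theorem. We have not tried to optimize the power of $g$.

\begin{thm}\label{thm:abelian}
There is an absolute constant $\kappa>0$ such that, for every $g\geq2$, the smallest positive Lyapunov exponent of $\H(1^{2g-2})$ satisfies $\lambda_g\geq\kappa\,g^{-21}$.
\end{thm}

Both proofs start from the observation of Kontsevich and Zorich \cite{KZ97} that the Oseledets flag is constant along unstable leaves. The flag therefore singles out a block of the period matrix on each leaf. The formulas of Kontsevich and Forni amount to integrating the curvature of this block along Teichm\"uller discs. We integrate it along the whole unstable leaf instead, against the symplectic form of the leaf. For the stratum $\Q$, every direction contributes with the same sign, and the total can be computed.

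The positive form $\int|\psi|^2/|q|$ that appears in this way is not new. It comes from the description of period coordinates by Douady and Hubbard \cite{DH75}. Dumas \cite{Dum15} related it to Thurston's symplectic form, and it underlies the plurisubharmonicity of extremal length studied by Liu and Su \cite{LS} and by Miyachi \cite{Miy}. The proof of Theorem \ref{thm:abelian} is a quantitative Hopf argument, in the spirit of Ledrappier's invariance principle \cite{Led86}.

Section \ref{sec:prelim} fixes the notation and recalls the results that we use. Section \ref{sec:periods} studies the blocks of the period matrix. Section \ref{sec:field} constructs a vector field along the unstable leaves and computes its divergence. Theorem \ref{thm:main} and Corollary \ref{cor:bound} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:abelian} in Section \ref{sec:abelian}.

\section{The Kontsevich--Zorich cocycle}\label{sec:prelim}

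In this section and the next one, the stratum is either $\Q$ or the Abelian stratum $\H=\H(1^{2g-2})$ with labelled zeros. For $(X,\omega)\in\H$ we put $q=\omega^2$. We omit the superscript from $\lambda_k^+$.

\subsection{Period coordinates}
On $\H$, the class $[\omega]=x+iy$ in the cohomology of $X$ relative to the zeros is a local holomorphic coordinate.

For $(X,q)\in\Q$, let $\hat X\to X$ be the double cover on which $q$ becomes the square of a holomorphic one-form $\omega$. It is ramified over every zero and every pole of $q$. The form $\omega$ has a double zero over each zero of $q$, and it has no other zeros. Let $H^-\subset H^1(\hat X,\R)$ be the anti-invariant part for the deck involution. Its dimension is
\[
d=6g-6+2n,
\]
and $[\omega]=x+iy$, with $x,y\in H^-$, is a local holomorphic coordinate on $\Q$. The wedge product of two anti-invariant forms descends to $X$, and we equip $H^-$ with the symplectic form
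\[
\langle u,v\rangle=\int_Xu\wedge v=\frac12\int_{\hat X}u\wedge v.
\]
Changes of coordinates are linear and symplectic. The area $A=\int_X|q|$ equals $\langle x,y\rangle$.

In both cases these are orbifold charts. The finite isotropy groups play no role below. A \emph{plaque} is a subset $\{y=\mathrm{const}\}$ of a chart which is a product of two boxes. The Teichm\"uller flow is $g_t(x+iy)=e^tx+ie^{-t}y$. The Lebesgue measure $dx\,dy$ induces on $\{A=1\}$ a finite invariant ergodic measure \cite{Mas82,Vee86}, whose normalization is $\mu$. On $\Q$, which has real dimension $2d$, we have in polar coordinates
\begin{equation}\label{eq:polar}
dx\,dy=\mathrm{const}\cdot A^{d-1}\,dA\,d\mu.
\end{equation}

Let $\ell$ be the length of the shortest saddle connection. Locally, it is the minimum of finitely many functions $|\int_\gamma\omega|$, so it is locally Lipschitz. The sets $\{A=1,\ \ell\geq\varepsilon\}$ are compact. By Masur and Smillie \cite{MS91}, there is a constant $C$ depending on the stratum such that
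\begin{equation}\label{eq:MS}
\mu(\ell\leq\varepsilon)\leq C\varepsilon^2\qquad\text{for all }\varepsilon>0.
\end{equation}
On the translation surface $X$ or $\hat X$, the open discs of radius $\ell/2$ about the zeros and the ramification points are disjoint embedded cones.

\subsection{The Oseledets flag}
The \emph{Hodge norm} of $a\in H_1(X,\R)$ is
\[
\|a\|=\max\left\{\left|\int_ac\,\right| : c\text{ holomorphic},\ \frac i2\int_Xc\wedge\bar c=1\right\}.
\]
It is dual to the norm on $H^1(X,\R)$ given by the least $L^2$-norm of a closed representative. Hence a $K$-quasiconformal map changes it by a factor of at most $\sqrt K$.

Transporting homology classes along $g_t$ defines the Kontsevich--Zorich cocycle. Its exponents $\pm\lambda_k$ satisfy $\lambda_1>\dots>\lambda_g>0$. For $\H$ this is proved in \cite{For02,AV07}. For $\Q$, which has at least four singularities, all of odd order, it is proved in \cite{Tre13} and \cite[Corollary 1.2]{Gut17}; see also \cite{BDGGS}.

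For \emph{every} $q$ in the stratum and $1\leq k\leq g$, we define
\[
E_k(q)=\Big\{a\in H_1(X,\R):\limsup_{t\to+\infty}\frac1t\log\|a\|_{g_{-t}q}\leq-\lambda_k\Big\}.
\]
These subspaces are invariant under the flow and under multiplication of $q$ by positive numbers. They are isotropic, since the cocycle preserves the intersection form and $\lambda_k>0$. We call $q$ \emph{regular} if $\dim E_k(q)=k$ for all $k$. By the Oseledets theorem, almost every $q$ is regular, $E_k(q)$ is the space described in the introduction, and volumes in $E_k(q)$ grow in forward time at the exponential rate $\lambda_1+\dots+\lambda_k$.

\begin{lem}[cf.\ \cite{KZ97}]\label{lem:flat}
The subspaces $E_k$ are constant along every path on which $y$ is constant. In particular, almost every plaque consists of regular points.
\end{lem}

\begin{proof}
The statement is local. Let $q$ and $q'$ have the same coordinate $y$, and let them be close enough to share a triangulation by saddle connections. The piecewise affine map between them has a derivative of the form $\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ on each triangle. As a map from $g_{-t}q$ to $g_{-t}q'$, it has derivative $\left(\begin{smallmatrix}\alpha&e^{-2t}\beta\\0&1\end{smallmatrix}\right)$. Its dilatation is therefore bounded for $t\geq0$, so the Hodge norms along the two backward orbits are uniformly comparable.
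\end{proof}

\section{Blocks of the period matrix}\label{sec:periods}

Fix $1\leq j\leq g$ and a regular point $(X,q)$. A symplectic basis $a_1,b_1,\dots,a_g,b_g$ of the \emph{real} homology $H_1(X,\R)$ is \emph{adapted} if $a_1,\dots,a_g$ span $E_g$ and $a_{j+1},\dots,a_g$ span $E_{g-j}$. An adapted basis stays adapted along the flow and, by Lemma \ref{lem:flat}, along plaques.

Riemann's bilinear relations hold for real symplectic bases. Thus there are unique holomorphic forms $c_1,\dots,c_g$ with $\int_{a_s}c_r=\delta_{rs}$. The matrix $\Pi_{rs}=\int_{b_s}c_r$ is symmetric, and $\Im\Pi_{rs}=\frac i2\int_Xc_r\wedge\overline{c_s}$. Once the basis is fixed, $\Pi$ is a holomorphic function on Teichm\"uller space. We put
\[
\tau=(\Pi_{rs})_{1\leq r,s\leq j}\qquad\text{and}\qquad Y=\Im\tau.
\]
The forms $c_1,\dots,c_j$ are a basis of $W_j$, with Gram matrix $Y$.

\begin{defn}
We define a holomorphic quadratic differential $\psi$ on $X$ and a complex number $B$ by
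\[
\psi=\sum_{r,s=1}^j(Y^{-1})_{rs}\,c_rc_s,\qquad B=\int_X\frac\psi q\,|q|.
\]
\end{defn}

The real span of $c_1,\dots,c_j$ consists of the forms in $W_j$ with real periods on $E_g$. The Hermitian product is real on this span, and $\psi$ is the sum of the squares of any orthonormal basis of it. So $\psi$ and $B$ do not depend on the adapted basis. Moreover,
\begin{equation}\label{eq:psi}
|\psi/q|\leq\rho_j\qquad\text{and}\qquad|B|\leq j.
\end{equation}

The next lemma is the Ahlfors--Rauch variational formula \cite{Ahl60}, written in period coordinates as in \cite{KW22}. We represent a tangent vector $v$ to the stratum by a smooth closed form that vanishes near the singularities. In the case of $\Q$, this is an anti-invariant form on $\hat X$.

\begin{lem}\label{lem:rauch}
With the homology basis held fixed,
\[
\partial_v\tau_{rs}=\int_X\frac{c_rc_s}{\omega}\wedge v.
\]
Along the Teichm\"uller flow, $\tr(Y^{-1}\dot\tau)=-2iB$.
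\end{lem}

\begin{proof}
Write $\omega=dz$ and $c_r=f_r\,dz$ in flat coordinates. Deform the complex structure with Beltrami coefficient $\varepsilon\nu+O(\varepsilon^2)$. The first variation $\dot c_r$ is closed, has zero $a$-periods, and has $(0,1)$-part $f_r\nu\,d\bar z$. The bilinear relations give
\[
\dot\tau_{rs}=\int_Xc_s\wedge\dot c_r=\int_Xf_rf_s\,\nu\,dz\wedge d\bar z.
\]
For the deformation $\omega+\varepsilon v$, the form $\nu\,d\bar z$ is the $(0,1)$-part of $v$, which gives the first formula. For the Teichm\"uller flow we have $\nu=1$. Since $dz\wedge d\bar z=-2i|q|$, this gives the second formula.
\end{proof}

\begin{lem}\label{lem:mean}
We have $\int\Re B\,d\mu=\lambda_{g-j+1}+\dots+\lambda_g$.
\end{lem}

\begin{proof}
The classes $a_1,\dots,a_g$ are dual to $c_1,\dots,c_g$, so their Gram matrix for the Hodge norm is $(\Im\Pi)^{-1}$. By Jacobi's identity for complementary minors,
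\[
\det Y=\frac{\|a_{j+1}\wedge\dots\wedge a_g\|^2}{\|a_1\wedge\dots\wedge a_g\|^2}.
\]
Hence $\frac1t\log\det Y\to-2(\lambda_{g-j+1}+\dots+\lambda_g)$ along almost every forward orbit. On the other hand, Lemma \ref{lem:rauch} gives
\[
\frac d{dt}\log\det Y=\Im\tr(Y^{-1}\dot\tau)=-2\Re B.
\]
As $B$ is bounded, the ergodic theorem completes the proof.
\end{proof}

\section{A vector field along the unstable leaves}\label{sec:field}

We now work on $\Q$, with $j$ still fixed. The assumption that the zeros are simple enters through the following fact.

\begin{lem}\label{lem:positive}
Let $\phi$ be a holomorphic quadratic differential on $X$. After pulling $\phi$ back to $\hat X$, the quotient $\eta=\phi/\omega$ is an anti-invariant holomorphic one-form, and
\[
\langle\Re\eta,\Im\eta\rangle=\int_X|\phi/q|^2\,|q|.
\]
\end{lem}

\begin{proof}
The pullback of $\phi$ is invariant and vanishes to order at least two at every ramification point. The form $\omega$ is anti-invariant, and its only zeros are double zeros at ramification points. So $\eta$ is anti-invariant and holomorphic. In flat coordinates $\eta=(\phi/q)\,dz$, whence $\Re\eta\wedge\Im\eta=|\phi/q|^2\,|q|$.
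\end{proof}

\begin{defn}
At a regular point of $\Q$, let
\[
V=[\Re(\psi/\omega)]\in H^-\qquad\text{and}\qquad D=\int_X\rho_j^2\,|q|.
\]
We regard $V$ as the tangent vector which moves $x$ by $V$ and fixes $y$. We write $VF$ for the derivative of a function $F$ along $V$.
\end{defn}

Replacing $\omega$ by $-\omega$ changes the sign of both $V$ and the coordinates. So $V$ is a well-defined measurable vector field on $\Q$, tangent to the plaques. By \eqref{eq:psi} and Lemma \ref{lem:positive}, the form $\xi=\psi/\omega$ satisfies
\begin{equation}\label{eq:xi}
\frac i2\int_X\xi\wedge\bar\xi\leq D\leq\int_X\rho_g^2\,|q|.
\end{equation}
The right-hand side does not involve the flag, and it is continuous on $\Q$. Hence $V$ and $D$ are bounded on compact sets.

The next lemma is the main step. Divergences are taken with respect to the Lebesgue measure $dx$ on plaques.

\begin{lem}\label{lem:div}
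On every plaque of regular points, $V$ is smooth and satisfies
\[
VA=\Re B\qquad\text{and}\qquad\dive V=D.
\]
\end{lem}

\begin{proof}
Since $\xi$ and $\omega$ are holomorphic, $\langle\xi,\omega\rangle=0$. Using $y=(\omega-\bar\omega)/2i$, we obtain
\[
VA=\langle V,y\rangle=\Re\langle\xi,y\rangle=\Re\Big(\frac i2\int_X\xi\wedge\bar\omega\Big)=\Re B.
\]

Now fix a point $q_0$ of the plaque. Choose an adapted basis for which $Y(q_0)$ is the identity matrix. This is achieved by a real linear change of $a_1,\dots,a_j$, together with the dual change of $b_1,\dots,b_j$. By Lemma \ref{lem:flat}, the basis is adapted on the entire plaque. Consider the smooth one-form
\[
\sigma=\tr\big(Y^{-1}\,d\Re\tau\big)
\]
on the plaque. Put $\xi_{rs}=c_rc_s/\omega$. Lemma \ref{lem:rauch} says that $d\tau_{rs}(v)=\langle\xi_{rs},v\rangle$ for $v\in H^-$. Therefore
\[
\sigma(v)=\langle V,v\rangle,
\]
and in particular $V$ is smooth.

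Let $e_1,e_1',\dots,e_{d/2},e_{d/2}'$ be a constant symplectic basis of $H^-$, with $\langle e_k,e'_k\rangle=1$. Then $V=\sum_k\big(\sigma(e_k')e_k-\sigma(e_k)e_k'\big)$, so
\[
\dive V=\sum_k\big(\partial_{e_k}\sigma(e_k')-\partial_{e_k'}\sigma(e_k)\big)=\sum_kd\sigma(e_k,e_k').
\]
At $q_0$ we have $d(Y^{-1})=-dY$. Since $\tau$ is symmetric, it follows that at this point
\[
d\sigma=\sum_{r,s=1}^jd\Re\tau_{rs}\wedge d\Im\tau_{rs}.
\]
For any $u,v\in H^-$,
\[
\sum_k\big(\langle u,e_k\rangle\langle v,e_k'\rangle-\langle u,e_k'\rangle\langle v,e_k\rangle\big)=\langle u,v\rangle.
\]
Applying this to $u=\Re\xi_{rs}$ and $v=\Im\xi_{rs}$, and then using Lemma \ref{lem:positive}, we get
\[
\dive V(q_0)=\sum_{r,s=1}^j\langle\Re\xi_{rs},\Im\xi_{rs}\rangle=\int_X\sum_{r,s=1}^j\left|\frac{c_r^2}q\right|\left|\frac{c_s^2}q\right||q|.
\]
The forms $c_1,\dots,c_j$ are an orthonormal basis of $W_j$ at $q_0$, so the last integral is $D(q_0)$.
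\end{proof}

To integrate by parts, we need to control how fast $V$ moves towards the boundary of the stratum.

\begin{lem}\label{lem:systole}
There is an absolute constant $C$ such that $|V\ell|\leq C\sqrt D$ almost everywhere.
\end{lem}

\begin{proof}
At almost every point of a plaque, the derivative of $\ell$ along the plaque is that of $|\int_\gamma\omega|$, where $\gamma\subset\hat X$ is a lift of a shortest saddle connection. The endpoints of $\gamma$ are fixed by the involution, so the integral over $\gamma$ of a closed anti-invariant form depends only on its class in $H^-$. Thus $|V\ell|\leq|\int_\gamma\xi|$.

For a holomorphic one-form on the unit disc, the integral along a radial segment from $0$ to a point of modulus $t<1$ is at most $C(t)$ times the $L^2$-norm. Both quantities are conformally invariant. We apply this to the three thirds of $\gamma$.

The cone of radius $\ell/2$ about an endpoint of $\gamma$ has angle $6\pi$ or $2\pi$. It is conformally a unit disc, in which the adjacent third of $\gamma$ is a radial segment of length $(2/3)^{1/3}$ or $2/3$.

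The midpoint of $\gamma$ is at distance $\ell/2$ from the set of ramification points. The flat disc of radius $\ell/4$ about it is embedded. Indeed, otherwise there would be a closed geodesic of length less than $\ell/2$, and the boundary of its cylinder would contain a saddle connection shorter than $\ell$. After rescaling this disc to the unit disc, the middle third of $\gamma$ consists of two radial segments of length $2/3$.

So $|\int_\gamma\xi|$ is at most an absolute constant times the $L^2$-norm of $\xi$, and \eqref{eq:xi} concludes the proof.
\end{proof}

\begin{rem}\label{rem:scope}
If $q$ has a zero of order at least two, the forms $c_rc_s/\omega$ have poles in general. The same happens on $\Q$ if $c_r$ and $c_s$ are anti-invariant forms on $\hat X$, as they would be for the ``minus'' spectrum. In both cases Lemma \ref{lem:positive} is not available.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

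\subsection{Integration by parts}
Let $F$ be a compactly supported Lipschitz function on $\Q$. We claim that
\begin{equation}\label{eq:ibp}
\int_\Q(VF+FD)\,dx\,dy=0.
\end{equation}
By a partition of unity, we may assume that $F$ is supported in a product chart. The integrand is bounded, so we may integrate first in $x$. For almost every $y$ the plaque consists of regular points, and Lemma \ref{lem:div} shows that the integrand on it is $\dive(FV)$. Its integral over the plaque vanishes, which proves \eqref{eq:ibp}. No regularity of the flag in the variable $y$ is used, apart from measurability.

Let $\chi$ be a compactly supported Lipschitz function on $\{A=1\}$, extended to $\Q$ so as to be invariant under scaling. Let $h\geq0$ be a non-zero smooth function with compact support in $(0,\infty)$. For $F=\chi^2h(A)$, Lemma \ref{lem:div} gives
\[
VF+FD=h(A)\big(\chi^2D+2\chi\,V\chi\big)+h'(A)\,\chi^2\Re B.
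\]
When $\omega$ is multiplied by $t>0$, the number $B$ is unchanged and $V$ is divided by $t$. Both $D$ and $V\chi$ are divided by $t^2$, so they scale like $1/A$. Moreover,
\[
\int_0^\infty h'(A)A^{d-1}\,dA=-(d-1)\int_0^\infty h(A)A^{d-2}\,dA.
\]
Hence \eqref{eq:polar} and \eqref{eq:ibp} yield
\begin{equation}\label{eq:cut}
\int\chi^2D\,d\mu+2\int\chi\,V\chi\,d\mu=(d-1)\int\chi^2\Re B\,d\mu.
\end{equation}

\subsection{Removing the cutoff}
We do not know yet that $D$ is integrable. This will follow from \eqref{eq:cut} by the standard Caccioppoli argument with a logarithmic cutoff. In this subsection, $C$ denotes constants depending only on the stratum.

For an integer $N\geq1$, let $\chi_N$ be the function of $\log(\ell/\sqrt A)$ that equals $0$ on $(-\infty,-2N]$, equals $1$ on $[-N,\infty)$, and is affine in between. These functions are admissible in \eqref{eq:cut}, and they increase to $1$ as $N\to\infty$.

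On $\{A=1\}$, the Cauchy--Schwarz inequality gives $|VA|\leq j\leq\sqrt D$. Together with Lemma \ref{lem:systole}, this shows that
\[
|V\chi_N|\leq C\sqrt D\,\gamma_N,\qquad\text{where}\quad\gamma_N=\frac1{N\ell}\,\mathbf 1_{\{e^{-2N}\leq\ell\leq e^{-N}\}}.
\]
By \eqref{eq:MS}, each of the $N$ sets $\{e^{-m-1}\leq\ell\leq e^{-m}\}$, with $N\leq m<2N$, contributes at most $C/N^2$ to the integral of $\gamma_N^2$. Thus $\int\gamma_N^2\,d\mu\leq C/N$.

Put $I_N=\int\chi_N^2D\,d\mu$, which is finite. By \eqref{eq:cut} and the Cauchy--Schwarz inequality,
\[
\left|I_N-(d-1)\int\chi_N^2\Re B\,d\mu\right|\leq C\sqrt{I_N/N}.
\]
Since $|B|\leq j$, the sequence $I_N$ is bounded, so the right-hand side tends to zero. By monotone and dominated convergence,
\[
\int D\,d\mu=(d-1)\int\Re B\,d\mu.
\]
Since $d-1=6g-7+2n$, Theorem \ref{thm:main} now follows from Lemma \ref{lem:mean}. \qed

\begin{proof}[Proof of Corollary \ref{cor:bound}]
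On a surface of area one,
\[
\int_X\rho_j^2\,|q|\geq\Big(\int_X\rho_j\,|q|\Big)^2=j^2,
\]
with equality only if $\rho_j$ is constant. In a holomorphic coordinate $w$ centred at a simple zero of $q$, the function $\rho_j$ is comparable to an odd power of $|w|$, so it is not constant. This proves the first inequality. The second one holds because $\lambda^+_{g-j+1}$ is the largest of the $j$ terms. Finally, if $j\geq1$ exponents lie in $(0,\varepsilon]$, then $j/(6g-7+2n)<\lambda^+_{g-j+1}\leq\varepsilon$.
\end{proof}

\section{Abelian differentials}\label{sec:abelian}

We now prove Theorem \ref{thm:abelian}. We work on the unit-area locus of $\H$, with $j=1$. The letters $C,\kappa_1,\kappa_2,\dots$ denote positive absolute constants.

The block $\tau$ is now a point of the upper half-plane, to which we give the hyperbolic metric $|d\tau|/Y$. We have $\psi=c^2$, where $c=c_1/\sqrt Y$ is a unit form spanning $W_1$. By Lemma \ref{lem:rauch}, $\tau$ moves with hyperbolic speed $2|B|$ along the flow. Subtracting Forni's formula for $\lambda_1+\dots+\lambda_{g-1}$ from the Kontsevich--Forni formula for $\lambda_1+\dots+\lambda_g$ gives
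\begin{equation}\label{eq:forni}
\lambda_g=\int|B|^2\,d\mu;
\end{equation}
see \cite[Section 5]{For02} and \cite[Corollary 3.2]{FMZ14}. So if $\lambda_g$ is small, then $\tau$ moves slowly along the flow. We will deduce that it hardly changes when a zero is moved horizontally, and we will show that this cannot happen for all the zeros at once.

\subsection{The values at the zeros}
At the zero $p_k$ of $\omega$, choose a coordinate $w$ with $\omega=d(w^2)$, and write $c=(\alpha_k+O(w))\,dw$.

\begin{lem}\label{lem:sampling}
If $\omega$ is regular and $\ell(\omega)\geq2r$, where $0<r\leq1/2$, then
\[
\sum_{k=1}^{2g-2}|\alpha_k|^2\geq\kappa_1r^3.
\]
\end{lem}

\begin{proof}
All norms in this proof are $L^2$-norms for the flat metric.

We first bound the Cheeger constant of $X$. Suppose that disjoint simple closed curves of total length $P$ divide $X$ into two parts. If $P<2r$, then each curve is contractible, because closed geodesics have length at least $\ell$. By Carleman's isoperimetric inequality \cite{Car21}, the discs bounded by the curves have total area at most $P^2/4\pi\leq P$. The complement of their union is connected, so they cover one of the two parts. If instead $P\geq2r$, the smaller part has area at most $1\leq P/r$. In both cases $P$ is at least $r$ times the area of the smaller part. Cheeger's inequality \cite{Che70}, whose proof by the coarea formula applies to cone metrics, then gives
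\begin{equation}\label{eq:poincare}
\min_{\zeta\in\mathbb{C}}\|u-\zeta\|\leq Cr^{-1}\|\nabla u\|
\end{equation}
for every smooth function $u$ on $X$.

Let $f=c/\omega$, so that $\|f\|=1$. The Poincar\'e dual of $\Im\omega$ has Hodge norm $e^{-t}$ at $g_{-t}\omega$, so it belongs to $E_{g-1}$. Hence $\int_Xc\wedge\bar\omega=0$, which means that $f$ is orthogonal to the constants.

The function $f$ is meromorphic, and its polar part at $p_k$ is $\alpha_k/2w$. Choose a smooth cutoff $\beta_k$ which equals $1$ within flat distance $r/2$ of $p_k$, is supported within distance $r$, and satisfies $|\nabla\beta_k|\leq C/r$. The supports are disjoint, and
\[
u=f-\sum_k\beta_k\frac{\alpha_k}{2w}
\]
is smooth on $X$. As $|w|^2$ is the flat distance to $p_k$, we have
\[
\|f-u\|^2\leq Cr\sum_k|\alpha_k|^2\qquad\text{and}\qquad\|\bar\partial u\|^2\leq Cr^{-1}\sum_k|\alpha_k|^2.
\]
On a closed surface, $\|\partial u\|=\|\bar\partial u\|$ by Stokes' theorem. So \eqref{eq:poincare} gives
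\[
1=\min_{\zeta\in\mathbb{C}}\|f-\zeta\|^2\leq C(r+r^{-3})\sum_k|\alpha_k|^2.\qedhere
\]
\end{proof}

\subsection{Moving a zero}
Suppose that $\ell(\omega)\geq2r$. The cone of radius $r$ about $p_k$ is the double cover of the disc $\{|z|<r\}$ branched over $0$. For a complex number $s$ with $|s|<r$, replace it by the double cover branched over $s$, and call the resulting surface $R_k^s\omega$. This is the usual deformation of relative periods. In period coordinates it is the translation by $s[d\beta_k]$. We will use the following properties.

\begin{enumerate}
\item The map $s\mapsto R_k^s\omega$ is holomorphic and preserves the area. By Lemma \ref{lem:rauch} and Stokes' theorem, at $s=0$ we have
\[
|\partial_s\tau|/Y=2\pi\,\big|\Res_{p_k}(c^2/\omega)\big|=\pi|\alpha_k|^2.
\]
\item Every saddle connection of $R_k^s\omega$ leaves the disc in which it starts, so $\ell(R_k^s\omega)\geq r-|s|$. If $|s|\leq r/5$, then $R_k^{-s}$ is defined at $R_k^s\omega$ and takes it back to $\omega$. So $R_k^s$ is injective on $\{\ell\geq2r\}$, and it preserves $\mu$.
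\item If $s$ is real and $t\geq0$, then $g_{-t}R_k^s\omega=R_k^{e^{-t}s}g_{-t}\omega$ as marked surfaces. Indeed, both sides are defined because $\ell(g_{-t}\omega)\geq e^{-t}\ell(\omega)$, and they trace the same path in period coordinates as $s$ varies.
\end{enumerate}

\begin{lem}\label{lem:hopf}
Let $0<\theta\leq1/5$, and put $T=\log(1/\theta)$ and
\[
J(\omega)=2\int_0^T|B(g_{-t}\omega)|\,dt.
\]
If $\omega$ is regular, $\ell(\omega)\geq2r$ and $\ell(g_{-T}\omega)\geq2r$, then for every $k$,
\[
\pi r\theta\,|\alpha_k|^2\leq J(\omega)+J(R_k^{\theta r}\omega)+8\theta^2.
\]
\end{lem}

\begin{proof}
Put $\omega'=R_k^{\theta r}\omega$, and fix an adapted basis at $\omega$. By Lemma \ref{lem:flat}, it is adapted along the orbits of both $\omega$ and $\omega'$. Therefore
\[
\dist\big(\tau(\omega),\tau(g_{-T}\omega)\big)\leq J(\omega)\qquad\text{and}\qquad\dist\big(\tau(\omega'),\tau(g_{-T}\omega')\big)\leq J(\omega').
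\]
By property (3), $g_{-T}\omega'=R_k^{\theta^2r}g_{-T}\omega$. The Schwarz--Pick lemma, applied to $s\mapsto\tau(R_k^sg_{-T}\omega)$ on $\{|s|<r\}$, gives
\[
\dist\big(\tau(g_{-T}\omega),\tau(g_{-T}\omega')\big)\leq2\artanh(\theta^2)\leq4\theta^2.
\]
By the triangle inequality, $\dist(\tau(\omega),\tau(\omega'))\leq J(\omega)+J(\omega')+4\theta^2$.

For a lower bound, consider the holomorphic self-map of the unit disc
\[
h(\zeta)=\frac{\tau(R_k^{r\zeta}\omega)-\tau(\omega)}{\tau(R_k^{r\zeta}\omega)-\overline{\tau(\omega)}}.
\]
It satisfies $h(0)=0$ and, by property (1), $2|h'(0)|=\pi r|\alpha_k|^2$. Its Taylor coefficients have modulus at most one, so $|h(\theta)-h'(0)\theta|\leq2\theta^2$. Hence
\[
\dist\big(\tau(\omega),\tau(\omega')\big)\geq2|h(\theta)|\geq\pi r\theta\,|\alpha_k|^2-4\theta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Since $\lambda_g>0$ in every genus, it suffices to treat large $g$. Masur, Rafi and Randecker \cite[Theorem 1.1 and the formula following it]{MRR} proved that, for every $\varepsilon>0$, the principal strata satisfy
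\[
\lim_{g\to\infty}\mu(\ell<\varepsilon/g)=1-e^{-8\pi\varepsilon^2}.
\]
For $\varepsilon=1/10$ the limit is less than $1/4$. Take $r=1/(20g)$. For all large $g$ and every $T$, the set
\[
G=\{\omega:\ell(\omega)\geq2r,\ \ell(g_{-T}\omega)\geq2r\}
\]
then has measure at least $1/2$.

By \eqref{eq:forni} and the invariance of $\mu$, we have $\int J\,d\mu\leq2T\sqrt{\lambda_g}$. By property (2), the same bound holds for $\int_GJ\circ R_k^{\theta r}\,d\mu$. We sum the inequality of Lemma \ref{lem:hopf} over $k$, integrate over $G$, and apply Lemma \ref{lem:sampling}. This gives
\[
\frac\pi2\,\kappa_1r^4\theta\leq(2g-2)\big(4T\sqrt{\lambda_g}+8\theta^2\big).
\]
Hence there is $\kappa_2\in(0,1)$ such that, for every $0<\theta\leq1/5$,
\[
\kappa_2\,g^{-5}\theta\leq\sqrt{\lambda_g}\,\log(1/\theta)+2\theta^2.
\]
Choosing $\theta=\kappa_2g^{-5}/4$, we obtain $\sqrt{\lambda_g}\,\log(1/\theta)\geq2\theta^2$. Thus
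\[
\lambda_g\geq\kappa_3\,g^{-20}(\log g)^{-2},
\]
which implies the theorem.
\end{proof}

\begin{thebibliography}{EKMZ18}

\bibitem[Agg21]{Agg21} A. Aggarwal, \emph{Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials}, Invent. Math. 226 (2021).

\bibitem[Ahl60]{Ahl60} L. Ahlfors, \emph{The complex analytic structure of the space of closed Riemann surfaces}, in: Analytic Functions, Princeton Univ. Press, 1960.

\bibitem[AV07]{AV07} A. Avila and M. Viana, \emph{Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. 198 (2007).

\bibitem[BDGGS]{BDGGS} M. Bell, V. Delecroix, V. Gadre, R. Guti\'errez-Romo and S. Schleimer, \emph{Diagonal flow detects topology of strata}, arXiv:2101.12197.

\bibitem[Car21]{Car21} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. 9 (1921).

\bibitem[Che70]{Che70} J. Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, in: Problems in Analysis, Princeton Univ. Press, 1970.

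\bibitem[DH75]{DH75} A. Douady and J. Hubbard, \emph{On the density of Strebel differentials}, Invent. Math. 30 (1975).

\bibitem[Dum15]{Dum15} D. Dumas, \emph{Skinning maps are finite-to-one}, Acta Math. 215 (2015).

\bibitem[EKMZ18]{EKMZ18} A. Eskin, M. Kontsevich, M. M\"oller and A. Zorich, \emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, Geom. Topol. 22 (2018).

\bibitem[EKZ14]{EKZ14} A. Eskin, M. Kontsevich and A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).

\bibitem[FMZ14]{FMZ14} G. Forni, C. Matheus and A. Zorich, \emph{Lyapunov spectrum of invariant subbundles of the Hodge bundle}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem[For02]{For02} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).

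\bibitem[Gut17]{Gut17} R. Guti\'errez-Romo, \emph{Simplicity of the Lyapunov spectra of certain quadratic differentials}, arXiv:1711.02006.

\bibitem[KW22]{KW22} J. Kahn and A. Wright, \emph{Hodge and Teichm\"uller}, J. Mod. Dyn. 18 (2022).

\bibitem[KZ97]{KZ97} M. Kontsevich and A. Zorich, \emph{Lyapunov exponents and Hodge theory}, arXiv:hep-th/9701164.

\bibitem[Led86]{Led86} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, in: Lyapunov Exponents, Lecture Notes in Math. 1186, Springer, 1986.

\bibitem[LS]{LS} L. Liu and W. Su, \emph{Variation of extremal length functions on Teichm\"uller space}, arXiv:1210.0743.

\bibitem[Mas82]{Mas82} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).

\bibitem[Miy]{Miy} H. Miyachi, \emph{Extremal length functions are log-plurisubharmonic}, arXiv:1505.06785.

\bibitem[MRR]{MRR} H. Masur, K. Rafi and A. Randecker, \emph{Lengths of saddle connections on random translation surfaces of large genus}, arXiv:2412.08727.

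\bibitem[MS91]{MS91} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).

\bibitem[Tre13]{Tre13} R. Trevi\~no, \emph{On the non-uniform hyperbolicity of the Kontsevich--Zorich cocycle for quadratic differentials}, Geom. Dedicata 163 (2013).

\bibitem[Vee86]{Vee86} W. Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. 124 (1986).

\bibitem[Yu18]{Yu18} F. Yu, \emph{Eigenvalues of curvature, Lyapunov exponents and Harder--Narasimhan filtrations}, Geom. Topol. 22 (2018).

\bibitem[Zor99]{Zor99} A. Zorich, \emph{How do the leaves of a closed 1-form wind around a surface?}, in: Pseudoperiodic Topology, Amer. Math. Soc. Transl. Ser. 2, 197, 1999.

\end{thebibliography}

\end{document}
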